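\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\BMO}{\mathcal{BMO}}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\Hone}{\mathcal{H}_1}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title[John-Nirenberg inequality via third moments]
{John-Nirenberg inequality for noncommutative martingales via third moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L52, 46L53; Secondary 60G42, 60G46}

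\begin{abstract}
We give a short proof of Hong and Mei's John-Nirenberg inequality for
noncommutative martingales, for all $0<p<\infty$ and with constants of
the same orders. It rests on two computations: the third moment of a
selfadjoint operator is controlled by its $\BMO$ norm times its second
moment, and smooth functions act on $\BMO$. Applied to a smoothed step
function, they give exponential decay of the distribution function. No
interpolation theorem, duality theorem or substitute for stopping times
is used. Together with the Pisier-Xu duality, the inequality then gives
the $q$-atomic decomposition of $\Hone$, by one argument for all
$1<q\le\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the John-Nirenberg theorem for the
noncommutative martingale space $\BMO$, which Pisier and Xu \cite{PX}
introduced as the dual of $\Hone$. Our aim is to derive that theorem
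from the definition of the space by elementary computations.

We start from the classical statement (see \cite{Ga}). If $x$ is a
$BMO$ martingale for a filtration $(\mathcal F_n)$ of a probability
space, then for $E\in\mathcal F_n$ and $\lambda>0$,
\[
\mathbb P\big(E\cap\{|x-x_{n-1}|>\lambda\}\big)
\le C\exp\big(-c\lambda/\|x\|_{BMO}\big)\,\mathbb P(E).
\]
As a result, the normalized $L_p$ norms of $(x-x_{n-1})\one_E$ define
the same space for every $0<p<\infty$. The usual proof stops the
martingale when it crosses a given level.

Now let $(\M_n)_{n\ge1}$ be a filtration of a tracial von Neumann
algebra $(\M,\tau)$; the notation is explained in Section 2. Junge and
Musat \cite{JM} showed that for $2\le p<\infty$ the $\BMO$ norm is
equivalent to the supremum of $\|(x-x_{n-1})b\|_p$ and
$\|b(x-x_{n-1})\|_p$ over all $n$ and all $b$ in the unit ball of
$L_p(\M_n)$; see also Mei \cite{Mei}. Hong and Mei \cite{HM} reached all
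$p>0$, with projections in the role of the sets $E$. Put
\[
\PB_p(x)=\sup_{n\ge1}\ \sup_{e\in\Pj(\M_n)}
\frac{\max\{\|(x-x_{n-1})e\|_p,\ \|e(x-x_{n-1})\|_p\}}{\tau(e)^{1/p}}.
\]
The following is their main theorem \cite[Theorem A]{HM}. The numbers
$73$ and $292^4$ are the values that our proof gives to their absolute
constants.

\begin{maintheorem}\label{A}
Let $0<p<\infty$ and $x\in L_1(\M)$. Then, with infinite values allowed,
\[
\alpha_p^{-1}\|x\|_{\BMO}\le\PB_p(x)\le\beta_p\|x\|_{\BMO},
\]
where
\begin{enumerate}[\rm(i)]
\item $\alpha_p=1$ and $\beta_p=73p$ if $2\le p<\infty$;
\item $\alpha_p=(292^4)^{1/p-1/2}$ and $\beta_p=1$ if $0<p<2$.
\end{enumerate}
\end{maintheorem}

We briefly describe the two existing methods. The proof in \cite{HM}
uses the interpolation theorem with a BMO endpoint from \cite{BCPY}. The
order of $\beta_p$ comes from Randrianantoanina's sharp-order Burkholder
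inequality \cite{Ra}, and an extreme point argument leads from general
multipliers $b$ to projections. Later Hong, Ma and Wang \cite{HMW},
working with the column spaces, gave a proof free of interpolation and
duality. It builds on the good-$\lambda$ method of Jiao, Os\c{e}kowski
and Wu \cite{JOW}, and these two papers are the closest to ours. In that
method one constructs Cuculescu's projections \cite{Cu} at each level,
compares the mutually noncommuting families belonging to two levels,
and finally returns from these families to spectral projections.

We need none of these steps, because the distribution function
$D_y(\lambda)=\tau(\one_{(\lambda,\infty)}(|y|))$ itself satisfies
\begin{equation}\label{decay}
D_y(\lambda+t)\le\frac{25\,\|y\|_{\BMO}}{t}\,D_y(\lambda),
\qquad \lambda\ge0,\ t>0,
\end{equation}
for a simple reason. Expanding a cube under the trace gives
\[
\tau(z^3)\le c\,\|z\|_{\BMO}\,\tau(z^2)
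\]
for selfadjoint $z$. For selfadjoint $y$ take $z=f(y)$, where $f$ rises
smoothly from $0$ to $1$ on $[\lambda,\lambda+t]$. Then $\tau(z^3)$
dominates the spectral mass of $y$ above $\lambda+t$, the mass above
$\lambda$ dominates $\tau(z^2)$, and Duhamel's formula gives
$\|z\|_{\BMO}\le c\|y\|_{\BMO}/t$. The two levels are thus compared
inside the commutative algebra generated by $y$.

The ingredients have classical sources. The bound on the square function
in Lemma \ref{cube} is the familiar energy argument (see \cite{Ga}). The
Fourier-Duhamel formula in Lemma \ref{smooth} is the standard way to
show that a smooth function is operator Lipschitz (see \cite{AP}).
Strengthening one fixed inequality by applying it to truncations is a
well-known device for Poincar\'e and Sobolev inequalities
\cite{GM,BCLS}. Our contribution is to combine them, through the third
moment, into a proof of \eqref{decay}.

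Hong and Mei also proved the dual statement \cite[Theorem B]{HM}. The
atomic space in it is recalled in Definition \ref{atoms}.

\begin{maintheorem}\label{B}
For every $1<q\le\infty$, the spaces $\Hone(\M)$ and
$\mathsf h^{\mathrm{at}}_{1,q}(\M)$ coincide and their norms are
equivalent.
\end{maintheorem}

Like them, we deduce this from Theorem \ref{A} by duality. We use a
standard Hahn-Banach argument (compare \cite[Section III]{CLMS}), which
avoids computing the dual of the atomic space and needs no separate
construction for $q=\infty$. For constructive decompositions of the
conditioned Hardy spaces, see Chen, Randrianantoanina and Xu \cite{CRX}.
We do not revisit the results of \cite{HM} on the conditioned column
spaces, or its answer to the question of Junge and Musat.

Section 2 fixes the notation, Section 3 proves Theorem \ref{A}, and
Section 4 proves Theorem \ref{B}. Throughout, $c$ and $C$ stand for
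positive absolute constants, not always the same.

\section{Preliminaries and notations}

Let $\M$ be a von Neumann algebra with a normal faithful tracial state
$\tau$. Let $(\M_n)_{n\ge1}$ be increasing von Neumann subalgebras with
$w^*$-dense union, and let $\E_n$ be the trace preserving conditional
expectations. We write $\Pj(\M_n)$ for the set of nonzero projections of
$\M_n$. For $x\in L_1(\M)$ put $x_n=\E_nx$, $x_0=0$ and
$dx_n=x_n-x_{n-1}$. Recall that $x_n\to x$ in $L_p$ if $x\in L_p(\M)$
and $1\le p<\infty$. About $L_p$ spaces we use H\"older's inequality and
the following basic facts (see \cite{FK}): $D_{y^*}=D_y$,
$\|y\|_p^p=p\int_0^\infty\lambda^{p-1}D_y(\lambda)\,d\lambda$, and
$\|\cdot\|_p^{\min(p,1)}$ is subadditive.

For $u\in L_2(\M)$ set $\|u\|_{(n)}=\|\E_n|u|^2\|_\infty^{1/2}$. The
norms
\[
\|x\|_{\BMO^c}=\sup_{n\ge1}\|x-x_{n-1}\|_{(n)},\qquad
\|x\|_{\BMO}=\max\{\|x\|_{\BMO^c},\|x^*\|_{\BMO^c}\}
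\]
are taken to be infinite if $x\notin L_2(\M)$. They define the spaces
$\BMO^c(\M)$ and $\BMO(\M)$.

Let $h=\E_n|u|^2$. For $b\in\M_n$ we have $\|ub\|_2^2=\tau(b^*hb)$. This
is at most $\|h\|_\infty\|b\|_2^2$, and it is at least
$\lambda\|b\|_2^2$ when $b=\one_{(\lambda,\infty)}(h)$. Hence
\begin{equation}\label{test}
\|u\|_{(n)}=\sup_{b\in\M_n,\ \|b\|_2\le1}\|ub\|_2
=\sup_{e\in\Pj(\M_n)}\frac{\|ue\|_2}{\tau(e)^{1/2}}.
\end{equation}
By the first equality, $\|\cdot\|_{(n)}$ satisfies the triangle
inequality, also for $L_2$-valued integrals. Moreover, for $v\in\M$ and
$w\in\M_n$,
\begin{equation}\label{module}
\|vuw\|_{(n)}\le\|v\|_\infty\|u\|_{(n)}\|w\|_\infty,
\qquad \|u_n\|_\infty=\|u_n\|_{(n)}\le\|u\|_{(n)},
\end{equation}
the last because $u_nb=\E_n(ub)$. In particular
$\|dx_n\|_\infty\le\|x\|_{\BMO^c}$. Finally, orthogonality of martingale
differences gives
\begin{equation}\label{orth}
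\E_n|x-x_{n-1}|^2=\sum_{k\ge n}\E_n|dx_k|^2,
\qquad\text{so}\qquad \|x\|_{\BMO}=\sup_m\|x_m\|_{\BMO}.
\end{equation}
The second identity holds for every $x\in L_1(\M)$: if the supremum is
finite, then $x\in L_2(\M)$, since $\|x_m\|_2\le\|x_m\|_{\BMO}$.

\section{John-Nirenberg inequality}

\subsection{A global version}

\begin{theorem}\label{global}
Inequality \eqref{decay} holds for every $y\in\BMO(\M)$. Consequently,
if $B>0$ and $\|y\|_{\BMO}\le B$, then
\begin{equation}\label{exp}
D_y(\lambda)\le2\exp\Big(-\frac{\lambda}{73B}\Big)D_y(0),
\qquad\lambda\ge0.
\end{equation}
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{cube}
If $z\in\M$ is selfadjoint, then
\[
\tau(z^3)\le(2+3\sqrt2)\,\|z\|_{\BMO}\,\tau(z^2).
\]
\end{lemma}

\begin{proof}
Since $z_m\to z$ in $L_3$, by \eqref{orth} we may assume that $z=z_m$
for some $m$. Put $B=\|z\|_{\BMO}$, $d_k=dz_k$ and $Q=\sum_kd_k^2$, so
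that $\tau(Q)=\tau(z^2)$. Expand $z_k^3=(z_{k-1}+d_k)^3$ under the
trace. As $\tau(z_{k-1}^2d_k)=0$ and $\tau(z_kd_k^2)=\tau(zd_k^2)$,
\[
\tau(z_k^3)-\tau(z_{k-1}^3)=3\tau(z_{k-1}d_k^2)+\tau(d_k^3)
=3\tau(zd_k^2)-2\tau(d_k^3).
\]
Summing over $k$ and using $\|d_k\|_\infty\le B$, we get
\[
\tau(z^3)\le3\|z\|_2\|Q\|_2+2B\tau(z^2).
\]
It remains to note that, by \eqref{orth},
\[
\|Q\|_2^2\le2\sum_{j\le k}\tau(d_j^2d_k^2)
=2\sum_j\tau\Big(d_j^2\sum_{k\ge j}\E_j(d_k^2)\Big)
\le2B^2\tau(z^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{smooth}
Let $f:\mathbb R\to\mathbb R$ satisfy $f(0)=0$ and
$f'(r)=\int_{\mathbb R}e^{isr}\psi(s)\,ds$ with $\psi\in L_1(\mathbb R)$.
If $y\in\BMO(\M)$ is selfadjoint, then
\[
\|f(y)\|_{\BMO}\le2\|\psi\|_1\|y\|_{\BMO}.
\]
\end{lemma}

\begin{proof}
Fix $n\ge1$, and put $z=f(y)$ and $u=f(y)-f(y_{n-1})$. Since $y\in L_2$
and $y_{n-1}$ is bounded, the map
$\theta\mapsto e^{i\theta sy}e^{i(1-\theta)sy_{n-1}}$ is continuously
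differentiable in $L_2(\M)$. Integrating its derivative over $[0,1]$ and
using $f(r)=\int\frac{e^{isr}-1}{is}\psi(s)\,ds$, we obtain in $L_2(\M)$
\begin{align*}
u&=\int_{\mathbb R}\frac{e^{isy}-e^{isy_{n-1}}}{is}\,\psi(s)\,ds\\
&=\int_{\mathbb R}\int_0^1e^{i\theta sy}\,(y-y_{n-1})\,
e^{i(1-\theta)sy_{n-1}}\,d\theta\,\psi(s)\,ds.
\end{align*}
The unitary on the right belongs to $\M_n$, so \eqref{module} gives
$\|u\|_{(n)}\le\|\psi\|_1\|y\|_{\BMO}$. Now $f(y_{n-1})$ lies in
$\M_{n-1}$ if $n\ge2$, and it is $0$ if $n=1$. In both cases
$z-z_{n-1}=u-u_{n-1}$. By \eqref{module} again,
\[
\|z-z_{n-1}\|_{(n)}\le\|u\|_{(n)}+\|u_{n-1}\|_\infty
\le\|u\|_{(n)}+\|u_n\|_\infty\le2\|u\|_{(n)}.
\]
As $z$ is selfadjoint, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We may assume that $y$ is selfadjoint. Indeed, consider
$\left(\begin{smallmatrix}0&y\\y^*&0\end{smallmatrix}\right)$ in
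$M_2(\M)$, with the normalized trace and the filtration $(M_2(\M_n))_n$.
It has the same $\BMO$ norm as $y$, and its distribution function is
$\frac12(D_{y^*}+D_y)=D_y$.

Let $f(0)=0$, and let $f'$ be the symmetric tent function with base
$[\lambda,\lambda+t]$ and height $2/t$. Then
$\one_{(\lambda+t,\infty)}\le f\le\one_{(\lambda,\infty)}$. The tent
$(1-|r|)_+$ is the Fourier transform of the probability density
$(1-\cos s)/(\pi s^2)$. After a translation and a dilation, Lemma
\ref{smooth} therefore applies to $f$ with $\|\psi\|_1=2/t$. For
$z=f(y)$, the two lemmas give
\begin{align*}
\tau\big(\one_{(\lambda+t,\infty)}(y)\big)\le\tau(z^3)
&\le(2+3\sqrt2)\,\frac{4\|y\|_{\BMO}}t\,\tau(z^2)\\
&\le\frac{25\|y\|_{\BMO}}t\,\tau\big(\one_{(\lambda,\infty)}(y)\big).
\end{align*}
Adding the same inequality for $-y$ proves \eqref{decay}. With $t=50B$,
iteration yields $D_y(\lambda)\le2^{-\lfloor\lambda/(50B)\rfloor}D_y(0)$.
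This implies \eqref{exp}, since $50/\log2<73$.
\end{proof}

\subsection{A fine version}

The factor $D_y(0)$ in \eqref{exp} is the trace of the support of $|y|$,
so the estimate localizes at once. This gives the distributional form of
the theorem of Hong and Mei.

\begin{corollary}\label{local}
Let $0\ne x\in\BMO(\M)$, $n\ge1$ and $e\in\Pj(\M_n)$. If $y$ is
$(x-x_{n-1})e$ or $e(x-x_{n-1})$, then
\[
D_y(\lambda)\le2\exp\Big(-\frac{\lambda}{73\|x\|_{\BMO}}\Big)\tau(e),
\qquad\lambda\ge0.
\]
\end{corollary}

\begin{proof}
Taking adjoints, it suffices to treat $y=(x-x_{n-1})e$. Then
$D_y(0)\le\tau(e)$. Relative to the filtration $(\M_k)_{k\ge n}$, the
$\BMO$ norm of $y$ is
\[
\sup_{k\ge n}\max\big\{\|(x-x_{k-1})e\|_{(k)},\
\|e(x-x_{k-1})^*\|_{(k)}\big\}.
\]
By \eqref{module} this is at most $\|x\|_{\BMO}$. Apply \eqref{exp} for
that filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
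By \eqref{test}, $\PB_2(x)=\|x\|_{\BMO}$. The operators $|(x-x_{n-1})e|$
and $|(x-x_{n-1})^*e|$ are affiliated with $e\M e$, on which
$\tau/\tau(e)$ is a state. So $\PB_p(x)$ is nondecreasing in $p$. This
proves the two inequalities with constant $1$.

For $p\ge2$, integrating Corollary \ref{local} against
$p\lambda^{p-1}d\lambda$ gives
\[
\PB_p(x)\le73\big(2\Gamma(p+1)\big)^{1/p}\|x\|_{\BMO}
\le73p\,\|x\|_{\BMO}.
\]
Here $2\Gamma(p+1)\le p^p$, since equality holds at $p=2$ and
$(\log\Gamma)'(p+1)\le\log(p+1)\le1+\log p$.

Let $p<2$, and define $\theta$ by
$\frac12=\frac{1-\theta}p+\frac\theta4$, so that
$\frac\theta{1-\theta}=4(\frac1p-\frac12)$. If $x\in\BMO(\M)$, then
H\"older's inequality and the case $p=4$ give
\[
\|x\|_{\BMO}=\PB_2(x)\le\PB_p(x)^{1-\theta}\,\PB_4(x)^\theta
\le\PB_p(x)^{1-\theta}\big(292\|x\|_{\BMO}\big)^\theta.
\]
Therefore
\begin{equation}\label{lower}
\|x\|_{\BMO}\le\alpha_p\,\PB_p(x),\qquad x\in\BMO(\M).
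\end{equation}

It remains to show that every $x\in L_1(\M)$ with $\PB_p(x)<\infty$
belongs to $\BMO(\M)$. For $n\le m$ we have
$\Pj(\M_n)\subset\Pj(\M_{m+1})$ and
$x_m-x_{n-1}=(x-x_{n-1})-(x-x_m)$. Hence, for all $m$,
\[
\PB_p(x_m)\le K:=2^{1/\min(p,1)}\,\PB_p(x).
\]
In particular $\|dx_m\,e\|_p\le K\tau(e)^{1/p}$ for all $e\in\Pj(\M_m)$,
which forces $\one_{(K,\infty)}(|dx_m|)=0$. So every $x_m$ is bounded,
and \eqref{lower} gives $\|x_m\|_{\BMO}\le\alpha_pK$. By \eqref{orth},
$x\in\BMO(\M)$.
\end{proof}

\begin{remark}
Theorem \ref{global} also contains the distributional inequality for
$\BMO^c$ of Hong, Ma and Wang \cite{HMW}, with a smaller numerical rate
of decay. Let $0\ne x\in\BMO^c(\M)$, $e\in\Pj(\M_n)$ and $m\ge n$. In
$M_m(\M)$, with matrix units $e_{jk}$ and the filtration
$(M_m(\M_k))_{k\ge n}$, consider $y=\sum_{k=n}^m e_{k1}\otimes dx_k\,e$.
Then
\[
|dy_k|^2=e_{11}\otimes e|dx_k|^2e,\qquad
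|dy_k^*|^2\le\|dx_k\|_\infty^2\,e_{kk}\otimes1,
\]
so $\|y\|_{\BMO}\le\|x\|_{\BMO^c}$ by \eqref{orth}. Also
$|y|=e_{11}\otimes S$, where $S=(\sum_{k=n}^me|dx_k|^2e)^{1/2}$. Thus
\eqref{exp} gives, uniformly in $m$,
\[
D_S(\lambda)\le2\exp\Big(-\frac{\lambda}{73\|x\|_{\BMO^c}}\Big)\tau(e).
\]
\end{remark}

\section{Atomic decomposition}

The space $\Hone^c(\M)$ is the completion of the finite
$L_1$-martingales in the norm $\|(\sum_k|dx_k|^2)^{1/2}\|_1$. The space
$\Hone^r(\M)$ consists of the adjoints, and
$\Hone(\M)=\Hone^c(\M)+\Hone^r(\M)$ carries the sum norm. The one
external result used in this section is the duality theorem of Pisier
and Xu \cite[Appendix]{PX}: \emph{the dual of $\Hone(\M)$ is $\BMO(\M)$,
with norms equivalent up to absolute constants, under the pairing
determined by $\langle y,a\rangle=\tau(y_m^*a)$ for $a\in L_1(\M_m)$.}
In particular, $\Hone(\M)$ embeds continuously in $L_1(\M)$. We write
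$q'$ for the exponent conjugate to $q$.

\begin{definition}[\cite{HM}]\label{atoms}
Let $1<q\le\infty$. An operator $a$ is a \emph{$(1,q)$-atom} if, for
some $n\ge1$ and $e\in\Pj(\M_n)$,
\[
\E_na=0,\qquad a=ae\ \text{ or }\ a=ea,\qquad
\|a\|_q\le\tau(e)^{-1/q'}.
\]
For $x\in L_1(\M)$, the norm $\|x\|_{\mathsf h^{\mathrm{at}}_{1,q}}$ is
the infimum of $\sum_j\|dw_j\|_1+\sum_k|\lambda_k|$ over all
representations $x=w+\sum_k\lambda_ka_k$ in which each $a_k$ is a
$(1,q)$-atom or lies in the unit ball of $L_1(\M_1)$. The space
$\mathsf h^{\mathrm{at}}_{1,q}(\M)$ consists of the $x$ of finite norm.
\end{definition}

Let $\A_q$ consist of the $(1,q)$-atoms together with all single
differences $db_n$, where $b\in L_1(\M)$, $n\ge1$ and $\|db_n\|_1\le1$.
Splitting $w$ into its differences, and conversely grouping differences
with the same index, shows that
\begin{equation}\label{gauge}
\|x\|_{\mathsf h^{\mathrm{at}}_{1,q}}
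=\inf\Big\{\sum_k|\lambda_k|:\ x=\sum_k\lambda_ka_k,\ a_k\in\A_q\Big\}.
\end{equation}
The set $\A_q$ is stable under adjoints and under multiplication by
scalars of modulus at most $1$. By H\"older's inequality,
$\A_\infty\subset\A_q$.

\begin{lemma}\label{norming}
\begin{enumerate}[\rm(i)]
\item If $a\in\A_q$, then $\|a\|_{\Hone}\le cq'$.
\item If $y\in\BMO(\M)$, then
$\|y\|_{\BMO}\le c\sup_{a\in\A_\infty}|\langle y,a\rangle|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a single difference, $\|a\|_{\Hone}\le\|a\|_1\le1$. Let $a$ be
an atom, say with $a=ae$. Since $\A_\infty\subset\A_2$, we may assume
$q<\infty$. For $m\ge l\ge n$, the operator $b=a_m-a_l$ satisfies $b=be$
and $\E_nb=0$. By Theorem \ref{A} applied to $y_m$,
\[
|\langle y,b\rangle|=\big|\tau\big(((y_m-y_{n-1})e)^*b\big)\big|
\le\beta_{q'}\|y\|_{\BMO}\,\tau(e)^{1/q'}\|b\|_q
\]
for all $y\in\BMO(\M)$. Hence
$\|a_m-a_l\|_{\Hone}\le cq'\tau(e)^{1/q'}\|a_m-a_l\|_q$. It follows that
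$a_m\to a$ in $\Hone(\M)$, and the choice $l=n$ gives the bound.

(ii) Denote the supremum by $K$. If $b\in L_1(\M_n)$ and $\|b\|_1\le1$,
then $db_n/2\in\A_\infty$ and $\langle y,db_n\rangle=\tau(dy_n^*b)$. So
$\|dy_n\|_\infty\le2K$. If $e\in\Pj(\M_n)$ and $\|b\|_\infty\le1$, then
$a=(b-b_n)e/(2\tau(e))$ is a $(1,\infty)$-atom. As $a_m\to a$ both in
$\Hone$ and in $L_2$,
\[
\langle y,a\rangle=\tau(y^*a)
=\frac{\tau\big(((y-y_n)e)^*b\big)}{2\tau(e)}.
\]
So $\|(y-y_n)e\|_1\le2K\tau(e)$. The same bounds hold for $y^*$.
Therefore $\PB_1(y)\le4K$, and Theorem \ref{A} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Lemma \ref{norming}(i) and \eqref{gauge} give
$\|x\|_{\Hone}\le cq'\|x\|_{\mathsf h^{\mathrm{at}}_{1,q}}$.

Conversely, let $V$ be the closed convex hull of $\A_\infty$ in
$\Hone(\M)$. If $x\in\Hone(\M)\setminus V$, the Hahn-Banach theorem
provides $y\in\BMO(\M)$ with
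\[
\sup_{a\in\A_\infty}|\langle y,a\rangle|\le1<|\langle y,x\rangle|.
\]
By Lemma \ref{norming}(ii), this forces $\|x\|_{\Hone}>\delta$ for an
absolute constant $\delta>0$. So $V$ contains the ball of radius
$\delta$.

Given $x$ in this ball, choose a finite convex combination $v^{(0)}$ of
elements of $\A_\infty$ with $\|x-v^{(0)}\|_{\Hone}\le\delta/2$. Repeat
with $2(x-v^{(0)})$, and so on. We obtain
$x=\sum_{j\ge0}2^{-j}v^{(j)}$. This is a series of elements of
$\A_\infty\subset\A_q$ with nonnegative coefficients of sum $2$, and it
converges absolutely in $\Hone$ and in $L_1$. By \eqref{gauge} and
homogeneity,
$\|x\|_{\mathsf h^{\mathrm{at}}_{1,q}}\le2\delta^{-1}\|x\|_{\Hone}$ for
every $x\in\Hone(\M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A. B. Aleksandrov and V. V. Peller, Operator Lipschitz
functions, \emph{Russian Math. Surveys} 71 (2016), 605--702.

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste,
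Sobolev inequalities in disguise, \emph{Indiana Univ. Math. J.} 44
(1995), 1033--1074.

\bibitem{BCPY} T. N. Bekjan, Z. Chen, M. Perrin and Z. Yin, Atomic
decomposition and interpolation for Hardy spaces of noncommutative
martingales, \emph{J. Funct. Anal.} 258 (2010), 2483--2505.

\bibitem{CRX} Z. Chen, N. Randrianantoanina and Q. Xu, Atomic
decompositions for noncommutative martingales, arXiv:2001.08775.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes,
Compensated compactness and Hardy spaces, \emph{J. Math. Pures Appl.} 72
(1993), 247--286.

\bibitem{Cu} I. Cuculescu, Martingales on von Neumann algebras,
\emph{J. Multivariate Anal.} 1 (1971), 17--27.

\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of
$\tau$-measurable operators, \emph{Pacific J. Math.} 123 (1986),
269--300.

\bibitem{Ga} A. M. Garsia, \emph{Martingale Inequalities: Seminar Notes
on Recent Progress}, Benjamin, Reading, 1973.

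\bibitem{GM} M. Gromov and V. D. Milman, A topological application of
the isoperimetric inequality, \emph{Amer. J. Math.} 105 (1983),
843--854.

\bibitem{HMW} G. Hong, C. Ma and Y. Wang, John-Nirenberg inequalities
for noncommutative column BMO and Lipschitz martingales,
arXiv:2201.10219.

\bibitem{HM} G. Hong and T. Mei, John-Nirenberg inequality and atomic
decomposition for noncommutative martingales, \emph{J. Funct. Anal.} 263
(2012), 1064--1097; arXiv:1112.3187.

\bibitem{JOW} Y. Jiao, A. Os\c{e}kowski and L. Wu, Noncommutative
good-$\lambda$ inequalities, arXiv:1805.07057.

\bibitem{JM} M. Junge and M. Musat, A noncommutative version of the
John-Nirenberg theorem, \emph{Trans. Amer. Math. Soc.} 359 (2007),
115--142.

\bibitem{Mei} T. Mei, Notes on matrix valued paraproducts,
\emph{Indiana Univ. Math. J.} 55 (2006), 747--760.

\bibitem{PX} G. Pisier and Q. Xu, Non-commutative martingale
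inequalities, \emph{Comm. Math. Phys.} 189 (1997), 667--698.

\bibitem{Ra} N. Randrianantoanina, Conditioned square functions for
noncommutative martingales, \emph{Ann. Probab.} 35 (2007), 1039--1070.

\end{thebibliography}

\end{document}
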